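# Asymptotically Exact Rate of Macroscopic Quantum Tunneling of an Attractive Bose-Einstein Condensate in an Oblate Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate at which an attractive condensate of $N$ atoms tunnels into collapse is obtained without a trial wave function for traps of large aspect ratio $\lambda$. The calculation includes the prefactor and the zero-point motion of all Bogoliubov modes. For $N\gg\lambda^{2/3}$ the exponent is an elementary function of the size and breathing frequency of the cloud. It equals $2.4\lambda^{1/2}N(1-N/N_c)^{5/4}$ close to the critical number $N_c$ and crosses over to a square-root law with a logarithmic factor further away. For $N\ll\lambda^{2/3}$ the barrier is created by quantum fluctuations and is absent from Gross-Pitaevskii theory. The exponent is then $N^{1/2}$ times a universal function of $N_c-N$.

---

Condensates with a negative scattering length were first made with $^7$Li [1], and they can now be prepared in traps so flat that the gas is nearly two-dimensional [2]. Below a critical number $N_c$ of atoms, an energy barrier separates such a condensate from collapse. At zero temperature it can cross this barrier by macroscopic quantum tunneling (MQT), at a rate $\Gamma=Ae^{-S}$.

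Stoof [3] formulated the problem with a Gaussian wave function. Ueda and Leggett [4] evaluated the Gaussian instanton near $N_c$ in an isotropic trap and found $S\simeq4.58N(1-N/N_c)^{5/4}$. Yasui *et al.* [5] extended this to axially symmetric traps. Huepe *et al.* [6] estimated rates from numerical stationary solutions of the Gross-Pitaevskii (GP) equation, including those of a pancake trap. Freire and Arovas, and Skalski [7], computed the GP instanton numerically. The analytic rates thus rest on an ansatz with no small parameter, while the numerical ones are tied to particular traps. None includes the zero-point energy of the non-collective modes. Hammer and Son [8] and Petrov [9] showed that this energy fixes the size of a strictly two-dimensional droplet, but such a droplet does not collapse.

In this Letter we show that a large aspect ratio $\lambda=\omega_\parallel/\omega_\perp$ supplies the missing small parameter. We reduce the $N$-body problem to motion in one explicit potential and obtain $\Gamma$ with a relative error that vanishes in the limit. The result covers barriers of any asymmetry and contains the $5/4$ law, with its exact coefficient, as a limiting case. The derivation is an asymptotic expansion in which the order of each neglected term is identified. It is not a mathematical proof of convergence, and it does not apply to $\lambda\sim1$.

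Consider $N$ bosons with a short-range interaction of scattering length $a<0$ in the potential $m(\omega_\perp^2r^2+\omega_\parallel^2z^2)/2$, where $\mathbf r$ lies in the plane. We set $\hbar=m=\omega_\parallel=1$, so that the unit of length is $d=(\hbar/m\omega_\parallel)^{1/2}$, and write $\omega\equiv\omega_\perp=1/\lambda$. The planar waveguide, $\omega=0$, is included. The small parameter is

$$
\alpha=\varepsilon+\lambda^{-2/3}+N^{-1},\qquad \varepsilon\simeq1-N/N_c . \tag{1}
$$

No relation among the three terms is assumed. Logarithms of $\alpha$ are omitted in error estimates.

Let $Q(\xi)$ be the Townes profile, the positive radial decaying solution of $\nabla^2Q-Q+Q^3=0$ in the plane. We need three of its integrals:

$$
\begin{gathered}
q=\int Q^2=\int|\nabla Q|^2=\tfrac12\int Q^4\simeq11.70,\\
\sigma=\frac1q\int\xi^2Q^2\simeq1.187,\qquad q_6=\frac1q\int Q^6\simeq6.07 .
\end{gathered}\tag{2}
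$$

The first two follow from Ref. [9], and the third from a quadrature of the profile, whose central value is $Q(0)=2.2062$.

As the collective coordinate we take the in-plane hyperradius $\ell$ [10], defined by $\sum_i|\mathbf r_i-\bar{\mathbf r}|^2=N\sigma\ell^2$, where $\bar{\mathbf r}$ is the center of mass. The motion of $\bar{\mathbf r}$ separates. After the Jacobian is absorbed into the wave function, the rest of the Hamiltonian is exactly

$$
H=-\frac1{2N\sigma}\frac{\partial^2}{\partial\ell^2}+\frac12N\sigma\omega^2\ell^2+h(\ell). \tag{3}
$$

Here $h(\ell)$ acts on the hyperangles and the $z_i$, and contains neither $\partial/\partial\ell$ nor $\omega$. The mass $N\sigma$ therefore needs no estimate. It remains to find the eigenvalue $W(\ell)$ of $h(\ell)$ that belongs to the condensate.

To leading order in $1/N$, $W$ is the GP energy without the radial trap, at fixed $\langle r^2\rangle=\sigma\ell^2$. Expand the normalized condensate wave function in axial oscillator states, $\psi=\ell^{-1}\sum_nu_n(\mathbf r/\ell)\phi_n(z)$. With $g=\sqrt{8\pi}\,|a|$, and with the axial zero-point energy removed,

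$$
\frac{W_{\rm GP}}N=\sum_nn\!\int\! u_n^2+\frac1{2\ell^2}\Big[\sum_n\!\int\!|\nabla u_n|^2-\sqrt{2\pi}\,gN\!\int\! d^2\xi\,dz\Big(\sum_nu_n\phi_n\Big)^4\Big]. \tag{4}
$$

For $\ell\gg1$, the leading terms that contain $u_n$ with $n\ge1$ are $n\int u_n^2-2gNc_n\ell^{-2}\int u_0^3u_n$, where $c_n=\sqrt{2\pi}\int\phi_0^3\phi_n\,dz$. They are minimized by $u_n=gNc_nu_0^3/n\ell^2$. The generating function of the Hermite polynomials gives $c_n=0$ for odd $n$ and $c_{2k}^2=\binom{2k}{k}16^{-k}$. Hence

$$
\frac{W_{\rm GP}}N=\frac1{2\ell^2}\int\big(|\nabla u_0|^2-gNu_0^4\big)-\frac{\kappa(gN)^2}{\ell^4}\int u_0^6+O(\ell^{-6}), \tag{5}
$$

$$
\kappa=\sum_{k\ge1}\frac1{2k}\binom{2k}{k}16^{-k}=\ln(8-4\sqrt3)\simeq0.0693 .
$$

The sextic term is the known three-body attraction induced by confinement [11].

At the Townes number $N_T=q/2g\simeq1.167/|a|$, the first integral in Eq. (5) is nonnegative. It vanishes only on translations and dilations of $Q/\sqrt q$, and its second variation at fixed norm is positive definite transverse to these directions [12]. Fixing the center of mass and $\ell$ removes exactly these directions. Perturbations of order $\alpha$ therefore change $u_0$ by $O(\alpha)$, and first-order perturbation theory gives

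$$
\frac{W_{\rm GP}}N=\frac{1-N/N_T}{2\ell^2}-\frac b{2\ell^4}+\frac{O(\alpha^2)}{\ell^2},\qquad b=\frac{\kappa q_6}2\simeq0.211 . \tag{6}
$$

The Townes shape is thus derived rather than assumed.

The kinetic and interaction energies nearly cancel in Eq. (6), so the next order in $1/N$ must be kept. It is the zero-point energy of the Bogoliubov modes of the Townes soliton. The four zero modes (phase, two translations and dilation) are excluded because $N$, $\bar{\mathbf r}$ and $\ell$ are fixed. The other modes lie above a gap $1/2\ell^2$ [9]. By scale invariance their energy is $\ell^{-2}$ times a constant, plus a logarithm from pairs with momenta $\ell^{-1}\ll k\ll1$. With the areal density $n=NQ^2(r/\ell)/q\ell^2$ and $gN=q/2$, the logarithmic term is

$$
-\frac{g^2}2\int n^2d^2r\int\frac{d^2k}{(2\pi)^2k^2}=-\frac{\nu\ln\ell}{\ell^2},\qquad \nu=\frac q{8\pi}\simeq0.466, \tag{7}
$$

in agreement with Refs. [8,9]. The constant only replaces $N_T$ by a number $N_*=N_T+O(1)$. Corrections of relative order $\alpha$ to Eq. (7), and the next order in $1/N$, add $O(\alpha^2)/\ell^2$ to $W/N$.

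Writing $y=\ell^2$, we arrive at

$$
H_{\rm eff}=-\frac1{2N\sigma}\frac{d^2}{d\ell^2}+\frac N2F(y),\qquad
F(y)=\frac{\delta-\eta\ln y}{y}+\sigma\omega^2y-\frac b{y^2}, \tag{8}
$$

where $\delta=(N_*-N)/N$ and $\eta=\nu/N$.

The constant $N_*$ drops out of every rate expressed through $N_c-N$, but it can also be fixed. For $\omega=b=0$, Eq. (8) gives a droplet with binding energy $(\nu/2)e^{(N-N_*)/\nu-1}$. Petrov's result for this energy is $B_2e^{N/\nu+c_1}$ with $c_1=-1.91(1)$ [9]. The dimer binding energy in the waveguide is $B_2\simeq0.29\,e^{-\sqrt{2\pi}/|a|}$ [13]. Equating the two gives $N_*\simeq N_T+0.32$.

The step from Eq. (3) to Eq. (8) is adiabatic. Under the barrier $|\dot\ell/\ell|=O(\alpha^{1/2})/\ell^2$, which is small compared with the gap. The rescaled shape changes by $O(\alpha)$ when $\ln\ell$ changes by unity, so it adds $O(N\alpha^2)$ to the mass. The Bogoliubov modes add at most $O(1)$. Both are corrections of relative order $\alpha$ or less.

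The operator $h(\ell)$ also has states in which a few atoms sit far outside the cloud. The force that holds $\ell$ fixed is harmonic, with spring constant $O(\alpha)/\ell^4$. It competes with the binding energy $1/2\ell^2$ only at $r\sim\ell\alpha^{-1/2}$, where the condensate is exponentially small. Like the radiation in the modulation theory of self-focusing [14], these states do not enter at any order in $\alpha$.

We now locate the barrier. Differentiating Eq. (8),

$$
F'(y)=\frac{\Phi(y)-\delta-\eta}{y^2},\qquad \Phi(y)=\sigma\omega^2y^2+\eta\ln y+\frac{2b}y . \tag{9}
$$

Since $y\Phi'$ is increasing, $\Phi$ has a single minimum $y_c$, the positive root of

$$
2\sigma\omega^2y_c^3+\eta y_c=2b . \tag{10}
$$

A metastable state exists when

$$
\varepsilon\equiv\delta+\eta-\Phi(y_c)>0 . \tag{11}
$$

Because $d[N\Phi(y_c)]/dN=\sigma\omega^2y_c^2+2b/y_c=O(\alpha)$, this $\varepsilon$ equals $1-N/N_c$ up to a factor $1+O(\alpha)$. For $\varepsilon>0$, $F$ has a local minimum at $y_0>y_c$ and an exit point $y_1<y_c$ with $F(y_1)=F(y_0)$.

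The whole barrier lies in the region where Eq. (8) holds. Equation (10) gives $1/y_c=O(\alpha)$, $\sigma\omega^2y_c^2\le b/y_c$ and $\eta\le2b/y_c$. Eliminating $\delta$ with $F'(y_0)=0$ gives

$$
F(y_1)=F(y_0)=2\sigma\omega^2y_0+\frac b{y_0^2}-\frac\eta{y_0}>-\frac\eta{y_1}.
$$

Together with Eq. (11), this implies $b/y_1<\varepsilon+(2b/y_c)[2+\ln(y_c/y_1)]$. Using $\ln x\le x/4+1/2$, we get $b/y_1<2\varepsilon+10b/y_c$. Thus $1/y$ and $\delta-\eta\ln y$ are $O(\alpha)$ throughout $y_1\le y\le y_0$.

*Breathing mode of the condensate*

Small oscillations about $y_0$ have the frequency

$$
\omega_c^2=\frac{2y_0F''(y_0)}\sigma=4\omega^2+\frac{2\eta}{\sigma y_0^2}-\frac{4b}{\sigma y_0^3}. \tag{12}
$$

For $\eta=b=0$ this is the Pitaevskii-Rosch value $2\omega$ [15]. For $\omega=b=0$ it is $3.80/\sqrt N$ times the binding energy, which is Petrov's result [9].

Near the critical point we expand $\Phi(y)\simeq\Phi(y_c)+D(y/y_c-1)^2$, where Eq. (10) gives

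$$
D=\tfrac12y_c^2\Phi''(y_c)=\frac{3b}{y_c}-\eta . \tag{13}
$$

For $\varepsilon\ll D$, integration of Eq. (9) then yields

$$
F(y)-F(y_0)\simeq\frac D{3y_c^4}(y_0-y)^2(y-y_1),\qquad y_0-y_1=3y_c\Big(\frac\varepsilon D\Big)^{1/2}, \tag{14}
$$

and $\omega_c=2(D\varepsilon)^{1/4}/\sigma^{1/2}y_c$.

When $N\gg\lambda^{2/3}$ we may set $\eta=0$ to leading order. Then

$$
y_c=\Big(\frac b{\sigma\omega^2}\Big)^{1/3},\qquad D=\delta_c\equiv3(\sigma b^2)^{1/3}\lambda^{-2/3}\simeq1.12\,\lambda^{-2/3},
$$

and $N_c\simeq N_T(1-\delta_c)$. The power of $\lambda$ is known from the Gaussian theory [16].

In this regime no expansion in $\varepsilon/D$ is needed, because $y^2[F(y)-F(y_0)]$ is a cubic polynomial with a double root:

$$
F(y)-F(y_0)=\sigma\omega^2\,\frac{(y_0-y)^2(y-y_1)}{y^2}. \tag{15}
$$

Comparing coefficients gives $b=\sigma\omega^2y_0^2y_1$ and $\delta=\sigma\omega^2y_0(y_0+2y_1)$. We define $\theta$ by $y_0=y_1\cosh^2\theta$ and write $t_0=\tanh\theta$. Then

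$$
y_0=y_c\cosh^{2/3}\theta,\qquad 1+\frac\varepsilon{\delta_c}=\frac{2+\cosh^2\theta}{3\cosh^{2/3}\theta},\qquad \omega_c=2\omega t_0 . \tag{16}
$$

As $N$ decreases from $N_c$, $\theta$ increases from zero and $\omega_c$ rises from zero toward $2\omega$.

*Rate of tunneling into collapse*

Beyond $y_1$ the cloud accelerates inward until $\ell\sim1$, where the collapse becomes three-dimensional. As in Refs. [3–7], we assume that it does not return. Its later fate then does not affect the rate, since $y_1\gg1$.

The bounce of Eq. (8) obeys $\sigma\dot\ell^2=F(y)-F(y_0)$ in imaginary time $\tau$. Let it turn at $\ell_1=\sqrt{y_1}$ at $\tau=0$ and approach $\ell_0=\sqrt{y_0}$ as $\ell_0-\ell\simeq Xe^{-\omega_c|\tau|}$. The standard one-dimensional instanton formula [17] gives

$$
\Gamma=\Big(\frac{N\sigma\omega_c^3}\pi\Big)^{1/2}Xe^{-S},\qquad
S=N\sqrt\sigma\int_{y_1}^{y_0}\Big[\frac{F(y)-F(y_0)}y\Big]^{1/2}dy, \tag{17}
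$$

$$
\ln\frac X{\ell_0-\ell_1}=\int_{\ell_1}^{\ell_0}\Big[\frac{\omega_c\sqrt\sigma}{\sqrt{F(\ell^2)-F(y_0)}}-\frac1{\ell_0-\ell}\Big]d\ell . \tag{18}
$$

Equations (8), (17) and (18) are our main result.

The terms omitted from $F$ are smooth in $\ln y$ and smaller by a factor $O(\alpha)$ than those kept. They displace $N_c$ slightly. If $\varepsilon$ is measured from the true $N_c$, their remaining effect is a relative error $O(\alpha)$ in $S$. The relative error in $\Gamma$ is therefore $O(\alpha S+1/S)$, and the rate itself is asymptotically exact for $1\ll S\ll1/\alpha$. No further determinant has to be supplied, because the other modes are already contained in $F$.

Near the critical point, Eq. (14) and the integral $\int_0^L(L-x)\sqrt x\,dx=\frac4{15}L^{5/2}$ give

$$
S=KN\varepsilon^{5/4},\qquad K=\frac{12}5\sqrt\sigma\,\Big(\frac{3b}{y_c}-\frac\nu N\Big)^{-3/4}. \tag{19}
$$

Here $X=4(\ell_0-\ell_1)$, so $A=\omega_c(30S/\pi)^{1/2}$. This is the usual prefactor of a cubic well [17], and it is twice the expression used in Ref. [4]. The limits of $K$ are

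$$
K\simeq\begin{cases}2.4\,\lambda^{1/2}, & N\gg\lambda^{2/3},\\ 7.8\,N^{3/4}, & N\ll\lambda^{2/3}.\end{cases} \tag{20}
$$

For comparison, expanding the Gaussian functional of Ref. [4] at large $\lambda$ gives Eq. (8) with $\sigma=1$, $b=1/8$ and $\eta=0$. This leads to $K=2.98\lambda^{1/2}$, which is 24% too large in the first regime and has the wrong dependence on both $N$ and $\lambda$ in the second.

For $N\gg\lambda^{2/3}$ the whole calculation can be done in closed form. Insert Eq. (15) into Eq. (17) and put $y=y_1\cosh^2x$. The integral becomes $2N\sigma\omega\int_0^\theta(y_0-y_1\cosh^2x)\tanh^2x\,dx$, so that

$$
\boxed{\,S_0=s\,\big[(3-\tanh^2\theta)\,\theta-3\tanh\theta\big]\,},\qquad
s=N\sigma\omega y_0\simeq0.667\,N\lambda^{-1/3}\cosh^{2/3}\theta . \tag{21}
$$

In ordinary units $s=Nm\omega_\perp\langle r^2\rangle/\hbar$ and $\tanh\theta=\omega_c/2\omega_\perp$. The exponent is thus fixed by the atom number, the size of the cloud and its breathing frequency, with no numerical constant left over.

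To find the bounce, put $y=y_1/(1-t^2)$ with $0\le t<t_0$. Its equation becomes $\dot t=\omega(t_0^2-t^2)(1-t^2)/(1-t_0^2)$, whose solution is

$$
\omega\tau=t_0^{-1}\,{\rm artanh}(t/t_0)-{\rm artanh}\,t . \tag{22}
$$

At large $\tau$ this gives $t_0-t\simeq2t_0e^{-2\theta t_0}e^{-\omega_c\tau}$. Since $\ell_0-\ell\simeq\ell_0t_0(t_0-t)/(1-t_0^2)$, we have $X=2\ell_0\sinh^2\theta\,e^{-2\theta t_0}$ and

$$
A=\omega\Big(\frac{32s}\pi\Big)^{1/2}\tanh^{3/2}\theta\;\sinh^2\theta\;e^{-2\theta\tanh\theta}. \tag{23}
$$

The first quantum correction is also elementary. At fixed $\varepsilon$, Eq. (11) shows that the term of first order in $\eta$ is $\Delta F=-\eta[1+\ln(y/y_c)]/y$. It changes the action by $S_1=N\int_0^\infty[\Delta F(y)-\Delta F(y_0)]\,d\tau$, evaluated on the bounce (22). Using $d\tau/y=dt/[\omega y_0(t_0^2-t^2)]$, we obtain

$$
S_1=\frac\nu{\omega y_0}\int_0^{t_0}\Big[\frac1{t_0^2-t^2}\ln\frac{1-t^2}{1-t_0^2}-\frac{1+\ln(y_0/y_c)}{1-t^2}\Big]dt .
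$$

With $t=t_0\tanh x$, the first term becomes $t_0^{-1}\int_0^\infty\ln(1+\sinh^2\theta/\cosh^2x)\,dx$. The derivative of this integral with respect to $\theta$ is $2\theta$, so the term equals $\theta^2/t_0$. Therefore

$$
S_1\simeq0.83\,\lambda^{1/3}\,\frac\theta{\cosh^{2/3}\theta}\Big[\theta\coth\theta-1-\frac23\ln\cosh\theta\Big]. \tag{24}
$$

This correction is independent of $N$ but grows as $\lambda^{1/3}$. The Bogoliubov modes therefore cannot be absorbed into a prefactor of order unity, even after the shift of $N_c$ has been removed. At fixed $\theta$ the next term in $\eta$ is $O(\lambda/N)$; when it matters, Eq. (17) should be used.

These formulas can be checked at both ends. For small $\theta$ we have $\varepsilon/\delta_c\simeq\theta^4/9$, $S_0\simeq4s\theta^5/15$ and $S_1\simeq\nu\theta^5/30\omega y_c$. These reproduce Eq. (19) through first order in $\eta$. For $\delta_c\ll\varepsilon\ll1$ we have $s\simeq N\sqrt{\sigma\delta}$ with $\delta\simeq\varepsilon$, and

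$$
S_0\simeq N\sqrt{\sigma\delta}\,\Big[\ln\frac{4\lambda\delta^{3/2}}{b\sqrt\sigma}-3\Big],\qquad A\simeq\omega\Big(\frac{2s}\pi\Big)^{1/2}. \tag{25}
$$

The power $5/4$ has given way to a square root times a logarithm.

Equation (25) can also be obtained without instantons. In terms of $\varrho=\sqrt{N\sigma}\,\ell$, and for large $s$, the solution of Eq. (8) in the well is proportional to $\varrho^{s+1/2}e^{-\omega\varrho^2/2}$. Near the exit it is the Hankel wave $\varrho^{1/2}H_s^{(1)}(B/\varrho)$, with $B^2=N^3\sigma^2b$. Matching the common power $\varrho^{s+1/2}$ gives the flux $4\pi\omega s^2(\omega B^2/4)^s/(s!)^3$. Stirling's formula turns this into Eq. (25), including the prefactor.

We turn to the opposite regime, which is realized most simply at $\omega=0$. In GP theory $F=\delta/y-b/y^2$ then has no minimum, and in strictly two dimensions there is no exit. A metastable droplet requires both the zero-point energy and the third dimension. Equations (10) and (11) give $y_c=2bN/\nu$ and

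$$
N_c=N_*-\nu\ln\frac{2bN_c}\nu\simeq N_T-0.466\ln N_T+0.37 . \tag{26}
$$

The family of Hammer-Son droplets in a waveguide ends at this number.

With $x=y/y_c$ and $\Delta=(N_c-N)/\nu$, the potential is $F=\eta f(x)/y_c$, and Eq. (17) becomes

$$
S=\sqrt{\sigma\nu N}\int_{x_1}^{x_0}\Big[\frac{f(x)-f(x_0)}x\Big]^{1/2}dx,\qquad f(x)=\frac{\Delta-\ln x}x-\frac1{2x^2}. \tag{27}
$$

The coefficient $b$ has cancelled, so this law does not depend on the shape of the axial confinement. For $\Delta\gg1$ the integral tends to $\int_0^\Delta(\Delta-\ln x)^{1/2}\,d\ln x=\frac23\Delta^{3/2}$. Combining this with Eq. (20),

$$
S\simeq\sqrt N\times\begin{cases}7.8\,(N_c-N)^{5/4}, & N_c-N\ll1,\\ 1.56\,(N_c-N)^{3/2}, & 1\ll N_c-N\ll N.\end{cases} \tag{28}
$$

Here $N_c$ is a continuous function of $a$. At fixed $N_c-N$, the exponent grows as $N^{1/2}$, whereas the law of Ref. [4] decreases as $N^{-1/4}$.

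As an illustration, take $N=100$ atoms of $^7$Li with $\omega_\parallel=2\pi\times10$ kHz and $\omega_\perp=2\pi\times100$ Hz, for which the threshold lies at $|a|\simeq4.2$ nm. Equations (16), (21), (23) and (24) give the following values.

| $\omega_c/2\omega_\perp$ | $\varepsilon$ | $S_0$ | $S_1$ | $2.4\lambda^{1/2}N\varepsilon^{5/4}$ | $A$ (s$^{-1}$) | $\Gamma$ (s$^{-1}$) |
|---|---|---|---|---|---|---|
| 0.85 | 0.0114 | 6.9 | 0.16 | 8.9 | $2.3\times10^3$ | $2$ |
| 0.90 | 0.0205 | 13.1 | 0.27 | 18.5 | $2.6\times10^3$ | $4\times10^{-3}$ |

Even with its exact coefficient, the $5/4$ law overestimates the exponent by 30–40% in the observable range. Since $\alpha\simeq0.07$ here, the tabulated rates should be trusted only to within a factor of a few.

The rate $\Gamma$ refers to collapse of the whole condensate, and it should be compared with processes that involve only part of it. We do this only to logarithmic accuracy, in the regime $N\gg\lambda^{2/3}$. Scale invariance implies that the amplitude for $M$ atoms to gather within a radius $R\gg d$ varies as $R^{E_M/\omega}$ for large $M$, where $E_M$ is their energy in the planar trap [15]. The exponent for their collapse is therefore about $(E_M/\omega)\ln\lambda$. For $M=N$ this is the leading term of Eq. (25).

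In GP theory $E_M/M$ is a minimum of decreasing linear functions of $M$, so $E_M$ is concave. It equals $M\omega$ for small $M$ and vanishes at $M=N_T$. A partial collapse can thus be faster than the total one only if $M\lesssim N\sqrt{\sigma\delta}\ll N$. Such events are losses of a small fraction of the atoms, and they raise the barrier.

The most familiar of them is three-body recombination. With a loss coefficient $L_3$, it removes $L_3N^3q_6/(\sqrt3\pi q^2y_0^2d^6)$ atoms per unit time. For the first row of the table and an assumed $L_3=10^{-28}$ cm$^6$/s, this is $0.8$ atoms per second. Tunneling would then usually occur before the first loss event.

In conclusion, we have obtained the MQT rate of an attractive condensate in an oblate trap from a controlled expansion, with no trial function and with the Bogoliubov modes included. The Ueda-Leggett law appears as the near-critical limit of the closed formula (21), and its coefficient is given by Eq. (19). When the radial trap is weak enough, the barrier is of quantum origin and the exponent follows the different law (27). The corrections of relative order $\alpha$ and the effects of finite temperature remain to be calculated.

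---

[1] C. C. Bradley, C. A. Sackett, and R. G. Hulet, Phys. Rev. Lett. **78**, 985 (1997).

[2] C.-A. Chen and C.-L. Hung, Phys. Rev. Lett. **125**, 250401 (2020); **127**, 023604 (2021); B. Bakkali-Hassani *et al.*, *ibid.* **127**, 023603 (2021).

[3] H. T. C. Stoof, J. Stat. Phys. **87**, 1353 (1997).

[4] M. Ueda and A. J. Leggett, Phys. Rev. Lett. **80**, 1576 (1998).

[5] Y. Yasui, T. Takaai, and T. Ootsuka, arXiv:cond-mat/0011351.

[6] C. Huepe, S. Métens, G. Dewel, P. Borckmans, and M. E. Brachet, Phys. Rev. Lett. **82**, 1616 (1999); C. Huepe, L. S. Tuckerman, S. Métens, and M. E. Brachet, Phys. Rev. A **68**, 023609 (2003).

[7] J. A. Freire and D. P. Arovas, Phys. Rev. A **59**, 1461 (1999); J. Skalski, *ibid.* **65**, 033626 (2002).

[8] H.-W. Hammer and D. T. Son, Phys. Rev. Lett. **93**, 250408 (2004).

[9] D. S. Petrov, arXiv:2412.17078. The case $\omega=b=0$ of Eq. (8), and the adiabatic treatment of the Bogoliubov modes, are due to this work.

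[10] The hyperradius was used as a collective coordinate for condensates by J. L. Bohn, B. D. Esry, and C. H. Greene, Phys. Rev. A **58**, 584 (1998).

[11] A. Muryshev *et al.*, Phys. Rev. Lett. **89**, 110401 (2002); K. Merloti *et al.*, Phys. Rev. A **88**, 061603(R) (2013).

[12] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).

[13] D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001).

[14] V. M. Malkin, Physica D **64**, 251 (1993); G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. **60**, 183 (1999). These works develop the classical reduction to the width of a Townes profile.

[15] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997); F. Werner and Y. Castin, *ibid.* **74**, 053604 (2006).

[16] T. Tsurumi, H. Morise, and M. Wadati, arXiv:cond-mat/9912470.

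[17] C. G. Callan and S. Coleman, Phys. Rev. D **16**, 1762 (1977); A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).
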